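\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\proj}{\operatorname{proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the nonlinear diffusion limit\\ of non-local interactions on a sphere}
\author{Claude}
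\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peletier and Shalova showed that an aggregation equation on a sphere with increasingly localized repulsion converges to an aggregation-diffusion equation of porous-medium type. We give a short and elementary proof of their theorem. The a priori bounds are obtained along characteristics, and the geometry enters only through the fact that rotations commute with zonal convolution. The usual commutator estimate is replaced by a one-line inequality, which turns weak convergence into strong convergence. The argument does not need the convolution square root of the repulsive kernel to be non-negative. In particular, it applies to the exponential kernel of the toy transformer model.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{From localized repulsion to diffusion}
Let $\bbS=\bbS^{n-1}$ be the unit sphere in $\bbR^n$, $n\ge2$. We consider curves of probability measures on $\bbS$ that solve
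\begin{equation}\tag{AE}\label{AE}
\partial_t\rho_t=\nabla\cdot(\rho_t\nabla W*\rho_t)+\nabla\cdot(\rho_t\nabla V_\e*\rho_t),
\end{equation}
where $(U*\mu)(x)=\int U(x,y)\,d\mu(y)$. Both kernels are rotation invariant. The kernel $W$ is fixed, while the repulsive kernel $V_\e$ concentrates on the diagonal as $\e\to0$. Peletier and Shalova \cite[Theorem~4.1]{PS} proved that, along a subsequence, solutions of \eqref{AE} converge to a weak solution of
\begin{equation}\tag{ADE}\label{ADE}
\partial_t\rho_t=\nabla\cdot(\rho_t\nabla W*\rho_t)+\tfrac12\Delta\rho_t^2 .
\end{equation}
The purpose of this paper is to give a simpler proof of this result, under weaker assumptions on $V_\e$.

\paragraph{Idea of the proof.}
Let $R_\e$ be the square root of the positive operator $f\mapsto V_\e*f$ on $L^2$, and let $v^\e=R_\e\rho^\e$. The energy and entropy balances bound $v^\e$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$. Hence $v^\e$ has a limit $\rho$, strongly in $L^2_{t,x}$ and weakly in $L^2_tH^1_x$. Since $R_\e$ commutes with the generators $D_{ij}$ of rotations, the repulsive term tested with $\varphi$ is exactly
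\[
\int\nabla\varphi\cdot\nabla (V_\e*\rho^\e)\,d\rho^\e=\sum_{i<j}\big\langle R_\e(\rho^\e D_{ij}\varphi),\,D_{ij}v^\e\big\rangle .
\]
It therefore suffices to show that $R_\e(\psi\rho^\e)\to\psi\rho$ strongly for continuous $\psi$. Weak convergence is immediate. If $\psi^2+\chi^2=1$, then the non-negativity of $V_\e$ and $\rho^\e$ gives
\[
\|R_\e(\psi\rho^\e)\|^2+\|R_\e(\chi\rho^\e)\|^2\le\|v^\e\|^2\longrightarrow\|\rho\|^2=\|\psi\rho\|^2+\|\chi\rho\|^2 ,
\]
with norms in $L^2_{t,x}$. So no norm is lost in the weak limit, and the convergence is strong.

\subsection{Related work}
\paragraph{The limit in flat space.}
The approximation of the quadratic porous medium equation by localized repulsion goes back to Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LMG}. Later treatments include the blob method \cite{CCP}, the gradient-flow proof of Burger and Esposito \cite{BE}, and the analysis of systems in \cite{DHPP}. The common approach is to write the kernel as a convolution square and to estimate the commutator of one factor with a test function. Amassad and Zhou \cite{AZ} obtain a rate of convergence on the torus. They do not require the square root to be non-negative, but they assume two-sided bounds on the Fourier transform of the kernel and a pointwise bound on the gradient of its root. Kim and Park \cite{KP} treat particle systems built from a non-negative mollifier by a modulated free energy.

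\paragraph{The limit on the sphere.}
The closest work is \cite{PS}, from which we take the setting, the statement, and the spectrally defined function $v^\e$. The proof there follows \cite{BE}. It obtains the estimates from a minimizing movement scheme, the flow interchange technique \cite{MMS} and the evolution variational inequality of the heat flow. Compactness of $v^\e$ comes from the theorem of Rossi and Savar\'e \cite{RS}, together with a Wasserstein estimate for spherical convolutions that rests on a comparison of geodesics. The limit is identified by estimating a commutator defined through parallel transport. The last two steps use that $R_\e$ has a non-negative kernel. A different non-local equation on closed manifolds, whose limit is the heat equation, is studied in \cite{ABPR}.

\paragraph{Origin of the tools.}
Computing the energy and entropy balances directly from the equation is standard in flat space; see \cite{LMG} and \cite[Lemma~3.1]{AZ}. The method of characteristics \cite[Section~8.1]{AGS} and the calculus of the operators $D_{ij}$ \cite[Chapter~1]{DX} are classical. Our key inequality, Lemma~\ref{lem:split}, is a form of the IMS localization formula \cite[Section~3.1]{CFKS}; see \cite{LY} for a non-local version. We are not aware of an earlier use of it in place of the commutator estimate in this limit.

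\subsection{Main contributions}
\begin{enumerate}
\item We prove \cite[Theorem~4.1]{PS} in every dimension, with the same notions of solution and of convergence. We use none of the tools of that proof listed above. Apart from basic facts on spherical harmonics, ODEs and Hilbert spaces, we need only the Arzel\`a--Ascoli theorem.
\item We remove the assumption that the convolution square root of $V_\e$ is non-negative, as well as the summability assumption on the coefficients of $V_\e$.
\item We deduce the diffusion limit for the exponential self-attention kernel, a case left open in \cite[Section~5.2]{PS}.
\end{enumerate}

\subsection{Notation}
We denote by $\sigma$ the uniform probability measure on $\bbS$ and by $\calP$ the set of Borel probability measures on $\bbS$. Narrow convergence means convergence against continuous functions. A measure with a density with respect to $\sigma$ is identified with that density. We abbreviate $L^2=L^2(\bbS,\sigma)$ and $H^1=H^1(\bbS)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the scalar product and norm of $L^2$. The symbols $\nabla$, $\nabla\cdot$ and $\Delta$ refer to the sphere and act on the first variable of a kernel. Tangent vectors are regarded as vectors in $\bbR^n$, with Euclidean product $a\cdot b$.

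\section{Properties of the interaction kernels}

\subsection{Spherical harmonics and rotations}
Let $\calH_l$ be the space of restrictions to $\bbS$ of homogeneous harmonic polynomials of degree $l$, and let $\proj_l$ be the orthogonal projection of $L^2$ onto $\calH_l$. A kernel is called \emph{zonal} if it depends only on $x\cdot y$. We use the following standard facts \cite[Chapters~1 and~2]{DX}.
\begin{itemize}
\item The spaces $\calH_l$ are finite-dimensional and mutually orthogonal. Their span is dense in $C(\bbS)$, in $L^2$ and in $H^1$.
\item On $\calH_l$ we have $-\Delta=\lambda_l:=l(l+n-2)$. A function $u\in L^2$ belongs to $H^1$ if and only if $\sum_l\lambda_l\|\proj_lu\|^2$ is finite, and this sum then equals $\|\nabla u\|^2$.
\item (Funk--Hecke) For every continuous zonal kernel $V$ there are real numbers $\hat V_l$ such that $V*Y=\hat V_lY$ for all $Y\in\calH_l$.
\end{itemize}
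Since $\lambda_l\ge l^2$, every $u\in H^1$ satisfies
\begin{equation}\label{eq:tail}
\|u\|^2\le\sum_{l<L}\|\proj_lu\|^2+L^{-2}\|\nabla u\|^2\qquad\text{for all }L\ge1 .
\end{equation}

For $1\le i<j\le n$ let $D_{ij}=x_i\partial_j-x_j\partial_i$. This vector field is tangent to $\bbS$, so it defines a bounded operator from $H^1$ to $L^2$. It preserves homogeneity and commutes with the Euclidean Laplacian, and hence maps each $\calH_l$ into itself. Lagrange's identity
\[
\sum_{i<j}(x_ia_j-x_ja_i)(x_ib_j-x_jb_i)=|x|^2\,a\cdot b-(x\cdot a)(x\cdot b),
\]
applied to tangent vectors $a,b$ at $x\in\bbS$, gives
\begin{equation}\label{eq:lagrange}
\nabla u\cdot\nabla w=\sum_{i<j}D_{ij}u\,D_{ij}w\qquad\text{for }u,w\in H^1 .
\end{equation}

\subsection{Admissible interaction kernels}
The following two assumptions are in force in Sections 2--4.

\begin{assumption}[Fixed kernel]\label{ass:W}
The kernel $W\in C^2(\bbS\times\bbS)$ is zonal.
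\end{assumption}

\begin{assumption}[Repulsive kernels]\label{ass:V}
The kernels $V_\e\in C^2(\bbS\times\bbS)$, $\e>0$, are zonal and satisfy
\begin{enumerate}[label=(\alph*)]
\item $V_\e\ge0$ and $\int V_\e(x,y)\,d\sigma(y)=1$;
\item $\hat V_{\e,l}\ge0$ for all $l$;
\item $\hat V_{\e,l}\to1$ as $\e\to0$, for each $l$.
\end{enumerate}
\end{assumption}

By (a), convolution with $V_\e$ does not increase the supremum norm, so $\hat V_{\e,l}\le1$. Therefore
\[
R_\e f:=\sum_l\sqrt{\hat V_{\e,l}}\,\proj_lf
\]
defines a self-adjoint contraction on $L^2$ with $R_\e^2f=V_\e*f$. It is also a contraction on $H^1$.

\begin{remark}[Comparison of the assumptions]
The hypotheses of \cite{PS} include Assumptions~\ref{ass:W} and~\ref{ass:V}. They require in addition that $\sum_ll^n\hat V_{\e,l}<\infty$, so that $R_\e$ is the convolution with a kernel $\sqrt[*]{V_\e}\in H^1$, and that $\sqrt[*]{V_\e}\ge0$ for small $\e$. We use neither condition.
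\end{remark}

\subsection{Estimates}
\begin{lemma}[Integration by parts]\label{lem:ibp}
Let $f\in L^2$ and $v=R_\e f$. Then $v\in H^1$, and for all $\varphi\in C^1(\bbS)$,
\begin{align}
\langle\Delta (V_\e*f),f\rangle&=-\|\nabla v\|^2,\label{eq:ibp1}\\
\int f\,\nabla\varphi\cdot\nabla (V_\e*f)\,d\sigma&=\sum_{i<j}\big\langle R_\e(fD_{ij}\varphi),\,D_{ij}v\big\rangle.\label{eq:ibp2}
\end{align}
\end{lemma}
\begin{proof}
Since $V_\e*f\in C^2(\bbS)$, Green's formula gives $\proj_l\Delta(V_\e*f)=-\lambda_l\hat V_{\e,l}\proj_lf$. By Parseval's identity, $-\langle\Delta (V_\e*f),f\rangle=\sum_l\lambda_l\|\proj_lv\|^2$. This proves $v\in H^1$ and \eqref{eq:ibp1}.

The operators $D_{ij}$ and $R_\e$ commute on each $\calH_l$, and by density on $H^1$. Hence $D_{ij}(V_\e*f)=D_{ij}R_\e v=R_\e D_{ij}v$. Now \eqref{eq:ibp2} follows from \eqref{eq:lagrange} and the self-adjointness of $R_\e$.
\end{proof}

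\begin{lemma}[Splitting inequality]\label{lem:split}
Let $f\in L^2$ be non-negative, and let $\psi,\chi\in C(\bbS)$ satisfy $\psi^2+\chi^2=1$. Then
\[
\|R_\e(\psi f)\|^2+\|R_\e(\chi f)\|^2\le\|R_\e f\|^2 .
\]
\end{lemma}
\begin{proof}
Since $\|R_\e h\|^2=\langle V_\e*h,h\rangle$ for $h\in L^2$, the left-hand side equals
\[
\iint\big[\psi(x)\psi(y)+\chi(x)\chi(y)\big]\,V_\e(x,y)f(x)f(y)\,d\sigma(x)\,d\sigma(y).
\]
The bracket is the scalar product of two unit vectors in $\bbR^2$, so it is at most $1$. The other factors are non-negative, and their integral is $\|R_\e f\|^2$.
\end{proof}

\section{Solutions of the equations}

\subsection{Weak solutions}
We use the notions of solution of \cite[Section~3.2]{PS}. Set $U_\e:=W+V_\e$.

\begin{definition}[Weak solution of \eqref{AE}]
A narrowly continuous curve $\rho^\e:[0,\infty)\to\calP$ is a weak solution of \eqref{AE} with initial datum $\rho_0$ if, for all $\varphi\in C^1(\bbS)$ and $t\ge0$,
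\begin{equation}\label{eq:weakAE}
\int\varphi\,d\rho^\e_t-\int\varphi\,d\rho_0=\int_0^t\!\!\int\nabla\varphi\cdot b^\e_s\,d\rho^\e_s\,ds,
\qquad b^\e_s:=-\nabla (U_\e*\rho^\e_s).
\end{equation}
\end{definition}

\begin{definition}[Weak solution of \eqref{ADE}]
A narrowly continuous curve $\rho:[0,\infty)\to\calP\cap L^2$ is a weak solution of \eqref{ADE} with initial datum $\rho_0$ if $\rho\in L^2(0,T;H^1)$ for all $T>0$ and, for all $\varphi\in C^2(\bbS)$ and $t\ge0$,
\begin{equation}\label{eq:weakADE}
\int\varphi\,d\rho_t-\int\varphi\,d\rho_0=-\int_0^t\!\!\int\nabla\varphi\cdot\big(\nabla (W*\rho_s)+\nabla\rho_s\big)\,d\rho_s\,ds .
\end{equation}
\end{definition}

For fixed $\e$ the force $\nabla U_\e$ is Lipschitz, so \eqref{AE} is well-posed by Dobrushin's classical argument \cite{Dob}. We do not use this, since the main theorem concerns a given family of weak solutions and the estimates below hold for every weak solution.

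\subsection{Energy and entropy}
\begin{proposition}[A priori estimates]\label{prop:apriori}
Let $\rho^\e$ be a weak solution of \eqref{AE} with initial datum $\rho_0\in\calP\cap L^2$. Then $\rho^\e_t\in L^2$ for all $t\ge0$, and $v^\e_t:=R_\e\rho^\e_t$ satisfies
\begin{align}
\|v^\e_t\|^2+2\int_0^t\!\!\int|b^\e_s|^2\,d\rho^\e_s\,ds&\le M:=\|\rho_0\|^2+2\|W\|_\infty,\label{eq:energy}\\
\int_0^t\|\nabla v^\e_s\|^2\,ds&\le\|\rho_0\|^2+t\|\Delta W\|_\infty.\label{eq:entropy}
\end{align}
\end{proposition}
\begin{proof}
We omit the superscript $\e$.

\emph{Step 1: Characteristics.} Since $U_\e\in C^2$ and $\rho$ is narrowly continuous, the field $b$ and its first spatial derivatives are continuous in $(t,x)$. Its flow $X_t$, defined by $\partial_tX_t=b_t(X_t)$ and $X_0=\mathrm{id}$, is therefore $C^1$ in $(t,x)$ and consists of diffeomorphisms of $\bbS$. By Liouville's formula the Jacobian $J_t$ of $X_t$ satisfies
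\begin{equation}\label{eq:liouville}
\log J_t(x)=\int_0^t(\nabla\cdot b_s)(X_s(x))\,ds=-\int_0^t\Delta (U_\e*\rho_s)(X_s(x))\,ds .
\end{equation}
Fix $t$ and $\varphi\in C^1(\bbS)$. The function $\zeta_s:=\varphi\circ X_t\circ X_s^{-1}$ is $C^1$ in $(s,x)$ and solves $\partial_s\zeta_s+b_s\cdot\nabla\zeta_s=0$. By \eqref{eq:weakAE} and narrow continuity,
\[
\frac1h\Big(\int\zeta_{s+h}\,d\rho_{s+h}-\int\zeta_s\,d\rho_s\Big)
=\int\frac{\zeta_{s+h}-\zeta_s}h\,d\rho_{s+h}+\frac1h\int_s^{s+h}\!\!\int\nabla\zeta_s\cdot b_r\,d\rho_r\,dr\longrightarrow0
\]
as $h\to0$. So $s\mapsto\int\zeta_s\,d\rho_s$ is constant, which gives $\int\varphi\,d\rho_t=\int\varphi\circ X_t\,d\rho_0$. Thus $\rho_t$ is the push-forward of $\rho_0$ by $X_t$, and it has a density with $\rho_t\circ X_t=\rho_0/J_t$. As $\log J_t$ is bounded, $\rho_t\in L^2$.

\emph{Step 2: Energy.} Let
\[
\calF(t):=\frac12\iint U_\e\,d\rho_t\,d\rho_t=\frac12\iint U_\e(X_t(x),X_t(y))\,d\rho_0(x)\,d\rho_0(y).
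\]
Differentiating the last expression and using the symmetry of $U_\e$, we find $\calF'(t)=-\int|b_t|^2\,d\rho_t$. Since $2\calF(t)=\|v_t\|^2+\iint W\,d\rho_t\,d\rho_t$ and $\|v_0\|\le\|\rho_0\|$, integration in time gives \eqref{eq:energy}.

\emph{Step 3: Entropy.} For $f\in\calP\cap L^2$ the entropy $\calE(f):=\int f\log f\,d\sigma$ satisfies $0\le\calE(f)\le\|f\|^2$. By Step~1 and \eqref{eq:liouville},
\[
\calE(\rho_t)=\int\log(\rho_0/J_t)\,d\rho_0=\calE(\rho_0)+\int_0^t\langle\Delta (U_\e*\rho_s),\rho_s\rangle\,ds .
\]
By \eqref{eq:ibp1} the last integrand is at most $\|\Delta W\|_\infty-\|\nabla v_s\|^2$, and \eqref{eq:entropy} follows.
\end{proof}

\section{Main result}
We first state the theorem. Its proof, in Section~\ref{ssec:proof}, uses the two compactness lemmas of Section~\ref{ssec:compact}.

\begin{theorem}[Convergence of \eqref{AE} to \eqref{ADE}]\label{th:main}
Let Assumptions~\ref{ass:W} and~\ref{ass:V} hold. Let $(\rho^\e)_{\e>0}$ be weak solutions of \eqref{AE} with initial datum $\rho_0\in\calP\cap L^2$, and let $v^\e=R_\e\rho^\e$. Then every sequence $\e_k\to0$ has a subsequence, not relabelled, for which there is a weak solution $\rho$ of \eqref{ADE} with initial datum $\rho_0$ such that
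\begin{enumerate}[label=(\roman*)]
\item $\rho^{\e_k}_t\to\rho_t$ narrowly and $\|\rho_t\|^2\le\|\rho_0\|^2+2\|W\|_\infty$, for every $t\ge0$;
\item $v^{\e_k}\to\rho$ weakly in $L^2(0,T;H^1)$ and strongly in $L^2(0,T;L^2)$, for every $T>0$.
\end{enumerate}
\end{theorem}

Statements (i) and (ii) contain the convergence asserted in \cite[Theorem~4.1 and Lemmas~4.3--4.5]{PS}. From now on we write $\rho^k,v^k,R_k$ for $\rho^{\e_k},v^{\e_k},R_{\e_k}$. All curves in $L^2$ or $H^1$ that appear below are measurable, because their spherical harmonics coefficients are continuous in time.

\subsection{Compactness}\label{ssec:compact}
\begin{lemma}[Compactness of $\rho^\e$ and $v^\e$]\label{lem:compact}
There are a subsequence and a narrowly continuous curve $\rho:[0,\infty)\to\calP\cap L^2$, belonging to $L^2(0,T;H^1)$ for all $T>0$, for which (i) and (ii) hold.
\end{lemma}
\begin{proof}
By \eqref{eq:weakAE}, the Cauchy--Schwarz inequality and \eqref{eq:energy},
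\[
\Big|\int\varphi\,d\rho^k_t-\int\varphi\,d\rho^k_s\Big|\le\|\nabla\varphi\|_\infty\sqrt{M|t-s|}\qquad\text{for all }\varphi\in C^1(\bbS).
\]
So the curves $\rho^k$ are equicontinuous for the Kantorovich--Rubinstein distance, which metrizes the narrow topology of the compact space $\calP$. The Arzel\`a--Ascoli theorem gives a subsequence and a narrowly continuous curve $\rho$ such that $\rho^k_t\to\rho_t$ narrowly for all $t\ge0$. By Assumption~\ref{ass:V}(c) it follows that, for all $t\ge0$, $\psi\in C(\bbS)$ and $Y\in\calH_l$,
\begin{equation}\label{eq:modes}
\langle R_k(\psi\rho^k_t),Y\rangle=\sqrt{\hat V_{\e_k,l}}\int\psi Y\,d\rho^k_t\longrightarrow\int\psi Y\,d\rho_t .
\end{equation}

Take $\psi=1$. Since $\|v^k_t\|^2\le M$, the sequence $v^k_t$ converges weakly in $L^2$ to a function with the same coefficients as the measure $\rho_t$. This function is then the density of $\rho_t$, and $\|\rho_t\|^2\le M$. This proves (i).

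By dominated convergence, $v^k\to\rho$ weakly in $L^2(0,T;L^2)$. By \eqref{eq:energy} and \eqref{eq:entropy} the sequence is bounded in $L^2(0,T;H^1)$, so $\rho$ lies in this space and the weak convergence holds there as well. Finally, \eqref{eq:tail} gives
\[
\int_0^T\|v^k_t-\rho_t\|^2\,dt\le\sum_{l<L}\int_0^T\|\proj_l(v^k_t-\rho_t)\|^2\,dt+\frac{C_T}{L^2},
\]
with $C_T$ independent of $k$ and $L$. Each $\calH_l$ is finite-dimensional, so the sum tends to zero as $k\to\infty$ by dominated convergence. Letting $L\to\infty$ proves (ii).
\end{proof}

\begin{lemma}[Convergence of products]\label{lem:product}
Along the same subsequence, $R_k(\psi\rho^k)\to\psi\rho$ strongly in $L^2(0,T;L^2)$ for all $\psi\in C(\bbS)$ and $T>0$.
\end{lemma}
\begin{proof}
By linearity we may assume that $|\psi|\le1$. Set $\chi=\sqrt{1-\psi^2}$, and consider in the Hilbert space $L^2\times L^2$ the pairs
\[
u^k_t:=\big(R_k(\psi\rho^k_t),\,R_k(\chi\rho^k_t)\big),\qquad u_t:=(\psi\rho_t,\,\chi\rho_t).
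\]
We have $\|u_t\|=\|\rho_t\|$, and Lemma~\ref{lem:split} gives $\|u^k_t\|\le\|v^k_t\|\le\sqrt M$. This bound and \eqref{eq:modes} show that $u^k_t\to u_t$ weakly for every $t$. Hence
\[
\int_0^T\|u^k_t-u_t\|^2\,dt\le\int_0^T\Big(\|v^k_t\|^2-2\langle u^k_t,u_t\rangle+\|\rho_t\|^2\Big)\,dt\longrightarrow0,
\]
where we used the strong convergence of $v^k$ for the first term and dominated convergence for the second.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ssec:proof}
In view of Lemma~\ref{lem:compact}, it remains to verify \eqref{eq:weakADE}. Fix $\varphi\in C^2(\bbS)$ and $t>0$. By \eqref{eq:weakAE} and \eqref{eq:ibp2},
\begin{align*}
\int\varphi\,d\rho^k_t-\int\varphi\,d\rho_0
={}&-\int_0^t\!\!\iint\nabla\varphi(x)\cdot\nabla W(x,y)\,d\rho^k_s(y)\,d\rho^k_s(x)\,ds\\
&-\sum_{i<j}\int_0^t\big\langle R_k(\rho^k_sD_{ij}\varphi),\,D_{ij}v^k_s\big\rangle\,ds .
\end{align*}
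The left-hand side converges by (i). The term with $W$ converges to the corresponding term of \eqref{eq:weakADE} by dominated convergence, because its integrand is continuous and $\rho^k_s\otimes\rho^k_s\to\rho_s\otimes\rho_s$ narrowly. In the last term, $R_k(\rho^kD_{ij}\varphi)\to\rho D_{ij}\varphi$ strongly in $L^2(0,t;L^2)$ by Lemma~\ref{lem:product}, and $D_{ij}v^k\to D_{ij}\rho$ weakly in the same space by (ii). By \eqref{eq:lagrange}, the sum therefore converges to
\[
\sum_{i<j}\int_0^t\langle\rho_sD_{ij}\varphi,\,D_{ij}\rho_s\rangle\,ds=\int_0^t\!\!\int\nabla\varphi\cdot\nabla\rho_s\,d\rho_s\,ds .
\]
This proves \eqref{eq:weakADE}. \qed

\section{Application to transformer models}
In the toy transformer model of \cite{GLPR}, tokens move on $\bbS$ and interact through a multiple of $e^{\beta x\cdot y}$. The two-head version proposed in \cite[Section~5]{PS} combines a fixed attractive head with a localized repulsive one. It is equation \eqref{AE} with $W=-a\,e^{\beta x\cdot y}$, $a,\beta>0$, and
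\begin{equation}\label{eq:vmf}
V_\e(x,y)=\alpha_\e e^{x\cdot y/\e},\qquad\alpha_\e^{-1}=\int e^{x\cdot y/\e}\,d\sigma(y).
\end{equation}
Convergence for this model was not established in \cite{PS}, because the sign of the square root of \eqref{eq:vmf} was not determined there. That question is related to the infinite divisibility of the von Mises--Fisher distribution \cite{Kent}, but Theorem~\ref{th:main} makes it unnecessary.

\begin{corollary}[Exponential kernel]
The kernels \eqref{eq:vmf} satisfy Assumption~\ref{ass:V}. Hence Theorem~\ref{th:main} holds for them, with any zonal $W\in C^2(\bbS\times\bbS)$.
\end{corollary}
\begin{proof}
Smoothness and (a) are clear. For $Y\in\calH_l$, expanding the exponential gives
\[
\hat V_{\e,l}\|Y\|^2=\langle V_\e*Y,Y\rangle=\alpha_\e\sum_{m\ge0}\frac1{m!\,\e^m}\Big|\int x^{\otimes m}\,Y(x)\,d\sigma(x)\Big|^2\ge0,
\]
which is (b). The continuous function $y\mapsto x\cdot y$ attains its maximum only at $y=x$, so $V_\e(x,\cdot)\,\sigma\to\delta_x$ narrowly. Thus $\hat V_{\e,l}Y(x)=(V_\e*Y)(x)\to Y(x)$, which is (c).
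\end{proof}

\section{Points of discussion}

\subsection{Square roots that change sign}
The class of kernels covered by Theorem~\ref{th:main} is strictly larger than that of \cite{PS}. On the circle, the Fej\'er kernels have coefficients $\hat V_l=(1-l/N)_+$, and they satisfy Assumption~\ref{ass:V} when $N=N(\e)\ge2$ tends to infinity. Their square root is $r(\theta)=\sum_{l\in\mathbb Z}r_{|l|}e^{il\theta}$ with $r_l=(1-l/N)_+^{1/2}$. For $p(\theta)=e^{i\theta}-r_1-r_{N-1}e^{iN\theta}$ we compute, using $r_0=1$ and $r_N=0$,
\[
\int|p|^2\,r\,d\sigma=1-r_1^2-r_{N-1}^2=0 .
\]
Since $p$ has finitely many zeros and $\int r\,d\sigma=1$, the function $r$ takes negative values for every $N\ge2$.

\subsection{Extensions}
The geometry of the sphere was used only to find finitely many vector fields that satisfy \eqref{eq:lagrange} and commute with $R_\e$. On a flat torus the partial derivatives have these properties, and the same proof applies to even convolution kernels, with Fourier modes in place of spherical harmonics. A general compact manifold need not carry such fields. Lemma~\ref{lem:split} remains true there, but \eqref{eq:ibp2} would need a substitute. Like \cite{PS}, we obtain convergence along subsequences and do not address rates or uniqueness for \eqref{ADE}.

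\end{document}
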